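\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[The Optimal Probability of Pairing]{The Optimal Probability of Pairing a Zero with a Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Let $p_N$ have a fixed zero $\xi$ and $N-1$ independent zeros with a bounded density. Hanin proved that a circle of radius of order $N^{-1}$ near $\xi$ encloses exactly one critical point, except with probability $O(N^{-\delta})$ for every $\delta<1$. We find the exact asymptotics of this failure probability. It has order $N^{-1}$ for every radius but one. For the circle through $\xi$ it drops to order $N^{-3/2}\sqrt{\log N}$. We prove that no Borel set at this scale achieves a smaller order, and we find the best constant, which is attained by an explicit non-circular contour. We also pair all zeros away from the zeros of the mean field simultaneously, show that the probability of finding no critical point is governed by the partial sums of the exponential series, and extend the pairing to Coulomb gases at every temperature.
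\end{abstract}
\maketitle

\section{Introduction}
A zero of a random polynomial usually has a critical point very close to it. Our subject is how often this fails. To see what is at stake, consider $ue^{-u}$, which models a polynomial of high degree near an isolated zero. Its only critical point is $u=1$. With a second zero it becomes $u(u-a)e^{-u}$, whose two critical points satisfy
\[(u_1-1)(u_2-1)=-1\]
for every $a$. A circle of radius $r\neq1$ about $u=1$ therefore fails to enclose exactly one critical point for an open set of $a$, while the circle of radius $1$ succeeds for almost every $a$. Does this cancellation survive for random polynomials? If so, what is the true probability of failure? Can another contour do better? We discuss these questions informally in \S\ref{S:El} and answer them in Theorem \ref{T:Main}.

The pairing was predicted by Dennis-Hannay \cite{DH} and proved by Hanin, first for Gaussian ensembles \cite{H1,H2} and then for independent zeros. His result in the second case is the one we sharpen.

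\begin{thm}[Theorem 1 in \cite{H}]
Let a polynomial have $N-1$ i.i.d.\ zeros with a bounded density on the sphere, and one more zero at a point $\xi$ where the mean electric field is finite and non-zero. A circle of radius $r/N$ about the predicted critical point, not passing through $\xi$, encloses exactly one critical point with probability at least $1-C N^{-\delta}$, for each $\delta<1$.
\end{thm}

Hanin remarks that the exponent is sharp, because a second zero lands within $N^{-1}$ of $\xi$ with probability of order $N^{-1}$. We confirm this for all radii but one, and show that the barrier disappears for the circle through $\xi$.

The closest later works are those of Kabluchko-Seidel \cite{KS} and O'Rourke-Williams \cite{OW2}. Both prove pairing with probability $1-o(1)$ under local assumptions on the density, together with Gaussian fluctuations for the paired critical point. The second also bounds the Wasserstein distance between zeros and critical points by $N^{-1}$ times a power of $\log N$, under assumptions on the mean field and the tails. Zeros outside the support, where failure is exponentially unlikely, are treated in \cite{OW1,OW2}, and zeros at its edge in \cite{OW3}. At a point of positive density we know of no earlier bound on the failure probability better than Hanin's. For the global distribution of critical points we refer to Pemantle-Rivin \cite{PR} and Kabluchko \cite{Kab}, and for the empirical law of pairing distances in the $SU(2)$ ensemble to Feng \cite{F}.

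When several zeros come close to $\xi$ we will use a classical result from the geometry of polynomials.

\begin{thm}[Grace-Walsh-Szeg\H o, \S3.4 in \cite{RS}]
Let $F(c_1,\dots,c_n)$ be a symmetric polynomial of total degree $n$ that is affine in each variable. If $c_1,\dots,c_n$ lie outside an open disk, then $F(c_1,\dots,c_n)=F(c,\dots,c)$ for some $c$ outside that disk.
\end{thm}

\section{Acknowledgements}
Several ideas below are borrowed. Comparing the electric field with its mean by Rouch\'e's theorem is Hanin's method, and the extension to Coulomb gases was proposed in \cite[\S3.1]{H}. The central limit theorem for the field is from \cite{KS}. Lemma \ref{L:Corr} is a version of Thoma's correlation bounds \cite{T}, and its proof uses his isotropic averaging. The proof of Lemma \ref{L:Lower} is a calibration argument, in the sense familiar from the theory of minimal surfaces.

\section{Electrostatics of Two Nearby Zeros}\label{S:El}
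The displayed identities in this section are exact and will be used in the proofs. The probabilistic discussion is only heuristic.

Throughout, $\mu$ is a probability measure on $\C$ with Lebesgue density $\rho\le B$. This includes every measure with a bounded density on the sphere. Put
\[m(z)=\int\frac{d\mu(\zeta)}{z-\zeta},\qquad S_\mu=\{m=0\},\qquad p_{N,\xi}(z)=(z-\xi)\prod_{j=1}^{N-1}(z-\xi_j),\]
where $\xi\notin S_\mu$ and the $\xi_j$ are i.i.d.\ with law $\mu$. We work in the coordinate
\begin{equation}\label{E:u}
u=Nm(\xi)(\xi-z).
\end{equation}
The fixed zero is at $u=0$. The others are at $a_j=Nm(\xi)(\xi-\xi_j)$, and $\E[1/a_j]=1/N$. Given a large constant $T$, call $a_j$ \emph{near} if $|a_j|\le T$ and \emph{far} otherwise. In $\{|u|\le T\}$ the critical points of $p_{N,\xi}$ are, with multiplicity, the zeros of
\begin{equation}\label{E:Crit}
P'-gP,\qquad\text{where}\quad P(u)=u\prod_{\rm near}(u-a_j),\quad g(u)=\sum_{\rm far}\frac1{a_j-u}.
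\end{equation}
The far field $g$ is close to the constant $1$. With no near zero, there is thus a single critical point, close to $u=1$. With one near zero $a$, we have
\begin{equation}\label{E:Ag}
P'-gP=(ug-1)\big(a-A_g(u)\big),\qquad A_g(u):=u-\frac{u}{ug(u)-1}.
\end{equation}
Write $v=u-1$. For $g\equiv1$ we get a Joukowski map,
\[A(u):=A_1(u)=v-1/v.\]
Its two sheets are exchanged by the involution $\iota(u)=1-1/v$. The fixed points $1\pm i$ of $\iota$ lie over the branch points $a=\pm2i$.

Near zeros occur with intensity
\[\lambda:=\frac{\rho(\xi)}{N|m(\xi)|^2},\]
and such a zero spoils the count inside a curve $\Gamma$ when $A_g(\Gamma)$ winds around it. So the failure probability should be $\lambda$ times the area enclosed by $A_g(\Gamma)$. If $\iota(\Gamma)=\Gamma$, then $A(\Gamma)$ is a slit from $-2i$ to $2i$, traversed twice, and it encloses nothing. The slit is opened only by the fluctuation $\ep=g(0)-1$, which is roughly Gaussian with variance $\pi\lambda\log N$. Since
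\begin{equation}\label{E:Diff}
A_g(u)-A(u)=\frac{u^2(g-1)}{(u-1)(ug-1)},
\end{equation}
the point $A(u)$ moves by about $\ep\, b(u)$, where $b(u)=u^2/(u-1)^2$. The two sides of the slit separate by $\ep\,\omega$, where
\begin{equation}\label{E:omega}
\omega:=b-b\circ\iota=(2-A)(v+1/v),\qquad \omega^2=(2-A)^2(A^2+4).
\end{equation}
The best contour should therefore come from the shortest slit in the metric $|a-2|\,|a^2+4|^{1/2}|da|$.

\section{Main Result}
\begin{definition}
For a Borel set $U\subseteq\C$, let $\cN(U)$ be the number of critical points of $p_{N,\xi}$, with multiplicity, whose coordinate \eqref{E:u} lies in $U$. Write $D_r=\{|u-1|<r\}$.
\end{definition}

In the original variable, $D_r$ is the disk of radius $r/(N|m(\xi)|)$ about $\xi-1/(Nm(\xi))$. Its boundary passes through $\xi$ exactly when $r=1$.

\begin{Thm}[Optimal Pairing of a Single Zero]\label{T:Main}
Suppose that $\rho$ is continuous and positive at $\xi\notin S_\mu$. As $N\to\infty$, the following hold.
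\begin{enumerate}
\item[(a)] For every $r>0$ with $r\neq1$,
\[\PP(\cN(D_r)\neq1)\sim\pi\,|r^2-r^{-2}|\,\lambda.\]
\item[(b)] With $L_\circ=16\int_0^1\sqrt{1-x^4}\,dx=13.98\ldots$,
\[\PP(\cN(D_1)\neq1)\sim L_\circ\,\lambda^{3/2}\sqrt{\log N}.\]
\item[(c)] There is a bounded Jordan domain $D_*$, independent of $\mu,\xi,N$, such that
\[\PP(\cN(D_*)\neq1)\sim4\pi\,\lambda^{3/2}\sqrt{\log N}.\]
\item[(d)] For every uniformly bounded sequence of deterministic Borel sets $U_N$,
\[\PP(\cN(U_N)\neq1)\ge(4\pi-o(1))\,\lambda^{3/2}\sqrt{\log N}.\]
\end{enumerate}
If $\rho$ is merely bounded, the probability in {\rm(a)} is $O(N^{-1})$ and those in {\rm(b)} and {\rm(c)} are $O(N^{-3/2}\sqrt{\log N})$, uniformly on $\{\xi:|m(\xi)|\ge t\}$ for each $t>0$.
\end{Thm}

\begin{remark}\label{R:Geo}
The circles in \cite{H} are geodesic circles centered at the exact zero of the averaged field. Parts {\rm(a)} and {\rm(b)} hold for them too, after rescaling $r$; see the end of \S\ref{S:Pf}. The boundedness in {\rm(d)} says that the sets lie within $O(N^{-1})$ of $\xi$, which is condition {\rm(ii)} of \cite[Remark 1]{H}.
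\end{remark}

\subsection{Generalizations of Theorem \ref{T:Main}}
Theorem 2 of \cite{H} pairs $N^\alpha$ well-spaced prescribed zeros, for $\alpha<1$. A failure probability $o(N^{-1})$ lets us treat order $N$ random zeros at once, including those that nearly collide.

Let $p_N$ have $N$ i.i.d.\ zeros $\xi_1,\dots,\xi_N$ with law $\mu$. For $\xi\notin S_\mu$ let $D(\xi)$ be the open disk with diameter $[\xi,\ \xi-2/(Nm(\xi))]$. Call $\xi_j$ \emph{matched} if $\xi_j\notin S_\mu$, the disk $D(\xi_j)$ contains exactly one critical point of $p_N$, and that point lies in no $D(\xi_i)$ with $i\ne j$ and $|m(\xi_i)|\ge|m(\xi_j)|$. Distinct matched zeros have distinct critical points.

\begin{Thm}[Simultaneous Pairing]\label{T:All}
For each $t>0$, with probability $1-O(\sqrt{\log N/N})$ every zero with $|m(\xi_j)|\ge t$ is matched.

Suppose moreover that $\mu(|m|\le t)\le C_0t^2$ for all $t>0$. Then the expected number of unmatched zeros is $O(\log N)$. For each $\kappa>0$, with probability tending to $1$, every zero with $|m(\xi_j)|\ge N^{-1/2}(\log N)^{1/2+\kappa}$ is matched.
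\end{Thm}

The additional hypothesis is the one on the mean field in \cite{OW2}. It holds, for example, for the uniform measure on a disk.

If we ask only for the existence of a critical point, failure is rarer still. Let $e_n(u)=\sum_{j=0}^n(-u)^j/j!$. For an open disk $D\ni1$, let $k(D)$ be the least $k$ such that $e_{k+1}$ has a zero outside $D$. It is at least $1$ since $e_1=1-u$, and finite since the zeros of $e_n$ have product $n!$.

\begin{Thm}[Existence of a Nearby Critical Point]\label{T:Exist}
Let $\xi\notin S_\mu$, let $D\ni1$ be an open disk, and put $k=k(D)$. Then $\PP(\cN(D)=0)=O(N^{-k})$. If $\rho$ is continuous and positive at $\xi$, then
\[\PP(\cN(D)=0)=(c_D+o(1))\,\lambda^k.\]
The finite constant $c_D$ depends only on $D$, and it is positive if $e_{k+1}$ has a zero outside $\overline D$.
\end{Thm}

For instance, $2e_2=v^2+1$ and $-6e_3=v^3+3v-2$. So $D_r$ contains no critical point with probability of order $N^{-1}$ for $r<1$, and of order $N^{-2}$ for $1<r<1.83$. In general $k(D_r)\ge r-2$, because the zeros of $e_n$ have modulus at most $n$ by the Enestr\"om-Kakeya theorem.

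Finally, we let the zeros repel. Fix $\beta>0$ and a real $V\in C^2(\C)$ with $\Delta V$ bounded above and $V(z)/\log|z|\to\infty$ as $z\to\infty$. The Coulomb gas has density proportional to
\[w_N(z_0,\dots,z_{N-1})=\prod_{i<j}|z_i-z_j|^\beta\prod_je^{-\beta NV(z_j)/2}.\]
Its equilibrium measure $\mu$ is the unique minimizer of $I(\nu)=\iint\log|z-z'|^{-1}d\nu\,d\nu+\int Vd\nu$. It has compact support and a bounded density \cite{HM}.

\begin{Thm}[Pairing for Coulomb Gases]\label{T:Gas}
Let $(\xi_1,\dots,\xi_{N-1})$ have density proportional to $w_N(\xi,\cdot)$, and define $m$ using the equilibrium measure. For every $r>0$, and every open disk $D\ni1$ with $k=k(D)$,
\[\PP(\cN(D_r)\ne1)=O\big(N^{-1-\beta/2}\big),\qquad\PP(\cN(D)=0)=O\big(N^{-k-\beta k(k+1)/4}\big),\]
uniformly for $\xi$ in compact subsets of $\C\setminus S_\mu$.
\end{Thm}

In contrast with the independent case, we do not prove matching lower bounds here.

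\section{Proof of Theorem \ref{T:Main}}\label{S:Pf}
Let $N\ge3$ and put
\[\Lambda=\frac{B}{N|m(\xi)|^2},\qquad s=\sqrt{\Lambda\log N},\qquad\sigma=\sqrt{\pi\lambda\log N}.\]
We may assume $s\le1$. The bound $\rho\le B$ gives $|m|\le2\sqrt{\pi B}$, and so $1/N\le4\pi\Lambda$. The density $q$ of $a_j$ satisfies $Nq\le\Lambda$. If $\rho$ is continuous and positive at $\xi$, then $Nq\sim\lambda$ uniformly on bounded sets and $s/\sigma$ is constant.

Constants $C$ and $O(\cdot)$ may depend on the contour and on the auxiliary parameters introduced below. In bounds expressed through $\Lambda$ and $s$ they do not depend on $N,\mu,\xi$. We write $|W|$ for the Lebesgue measure of $W$, and $G$ for a standard complex Gaussian, so that $\E|\Re G|=\pi^{-1/2}$.

A \emph{contour} is a positively oriented piecewise $C^1$ Jordan curve $\Gamma$ whose interior $D$ contains $u=1$. It is \emph{balanced} if it consists of an arc $\gamma$ from $1-i$ to $1+i$ and the arc $\iota(\gamma)$, the two meeting only at their ends. In that case $A$ is injective on $\gamma$, and we set
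\[L(\Gamma)=\int_\gamma|\omega\,dA|=\int_{A(\gamma)}|a-2|\,|a^2+4|^{1/2}|da|.\]
We first lay out the argument in five steps, and then prove the lemmas.

\subsection*{\bf Step 1.} We control the far field. Fix $R\ge1$ and $T\ge2R$, and let $\|\cdot\|$ be the supremum norm on $\{|u|\le R\}$. Set
\[\ep=\sum_{\rm far}\frac1{a_j}-1,\qquad Y=\sum_{\rm far}\frac1{|a_j|^2},\qquad\delta=|\ep|^2+Y.\]
Since $|(a-u)^{-1}-a^{-1}|\le2R|a|^{-2}$ for $|a|>T$ and $|u|\le R$, we have
\begin{equation}\label{E:g}
\|g-1-\ep\|\le2RY.
\end{equation}

\begin{Lem}\label{L:Far}
The following hold, also when a fixed number of indices $j$ is left out of the sums.
\begin{enumerate}
\item[(i)] $\E\delta\le Cs^2$, and $N\,\E[(a_1-u)^{-1}]=1+O(s^2)$ for $|u|\le R$.
\item[(ii)] If $\eta,\alpha>0$ and $T\ge6\alpha/\eta$, then $\PP(|\ep|+Y>\eta)\le Cs^\alpha$.
\item[(iii)] If $\rho$ is continuous and positive at $\xi$, then $\ep/\sigma\to G$ in distribution.
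\end{enumerate}
\end{Lem}

\subsection*{\bf Step 2.} We reduce to one near zero. Fix $M\ge4$, and put $R=M+4$ and
\[K=\{(M+2)^{-1}\le|u-1|\le M+2\}.\]
For $|a|\le M$, both solutions of $A(u)=a$ satisfy $(M+1)^{-1}\le|u-1|\le M+1$. Suppose $|\ep|+Y\le\eta$, with $\eta$ small. By Rouch\'e's theorem and \eqref{E:Ag}, in $\{|u|\le R\}$:
\begin{itemize}
\item $ug-1$ has exactly one zero, and it is $1+O(\eta)$;
\item for $|a|\le M$, the equation $A_g(u)=a$ has exactly two solutions, and both lie in $K$.
\end{itemize}
By \eqref{E:Diff}, \eqref{E:g} and Cauchy's estimates,
\begin{equation}\label{E:Exp}
A_g=A+\ep\,b+O(\delta),\qquad A_g'=A'+\ep\,b'+O(\delta)\qquad\text{on }K.
\end{equation}

Given a contour $\Gamma$, choose $M$ so that $|A|\le M-1$ on $\Gamma$; in particular $\Gamma\subseteq K$. Then choose $\eta$ small, and then $T$ as in Lemma \ref{L:Far}(ii) for a given $\alpha\ge4$. Suppose $|\ep|+Y\le\eta$. If there is no near zero, then $\cN(D)=1$. If there is exactly one near zero $a\notin A_g(\Gamma)$, then, since $A_g$ has one simple pole in $D$,
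\begin{equation}\label{E:Wind}
\cN(D)-1=\wind(A_g\circ\Gamma,a).
\end{equation}
Let $W_g\subseteq\{|a|\le M\}$ be the set where this winding number is non-zero. On $W_g$ it equals $\pm1$, because $0\le\cN(D)\le2$.

From now on let $g,\ep,Y$ be generated by $a_2,\dots,a_{N-1}$. Let $\cG$ be the event that all of these are far and $|\ep|+Y\le\eta$. It is independent of $a_1$, and $\PP(\cG^c)=O(\Lambda+s^\alpha)$. Two or more zeros are near with probability $O(\Lambda^2)$. By symmetry, therefore,
\begin{equation}\label{E:Master}
\PP(\cN(D)\ne1)=(N-1)\,\E\Big[1_{\cG}\int_{W_g}q\Big]+O(\Lambda^2+s^\alpha).
\end{equation}

\subsection*{\bf Step 3.} We compute the area of $W_g$.
\begin{Lem}\label{L:Area}
On $\cG$ we have $|W_g|=|W_1|+O(|\ep|+Y)$. If $\Gamma$ is balanced, then for each $\kappa>0$
\[\Phi(\ep)-\kappa|\ep|-C_\kappa\delta\le|W_g|\le\Phi(\ep)+C\delta,\qquad\text{where}\quad\Phi(\ep)=\int_\gamma\big|\Im(\overline{\ep\omega}\,dA)\big|.\]
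\end{Lem}

\subsection*{\bf Step 4.} We construct the optimal contour, whose interior is $D_*$.
\begin{Lem}\label{L:Star}
There is a balanced contour $\Gamma_*$ with $L(\Gamma_*)=4\pi$.
\end{Lem}

\subsection*{\bf Step 5.} Winding numbers are of no use for Borel sets, which may oscillate on scales much finer than $\sigma$. A duality argument takes their place.
\begin{Lem}\label{L:Lower}
Let $\rho$ be continuous and positive at $\xi$. Let $U_N\subseteq\{|u|\le R_0\}$ be Borel sets, where $R_0\ge1$, and take $M=R_0+5$. On $\cG$ and for $|a|\le M$, let $n_g(a)+1$ be the number of solutions of $A_g(u)=a$ in $U_N$. Then
\[J_N:=\E\Big[\int_{|a|\le M}|n_g|\ \Big|\ \cG\Big]\ge(4\sqrt\pi-o(1))\,\sigma.\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{L:Far}]
The bound $Nq\le\Lambda$ gives, for every $u$,
\[N\E\big[|a_1-u|^{-1};|a_1|\le T\big]\le2\pi T\Lambda,\qquad N\E\big[|a_1|^{-2};|a_1|>T\big]\le2\pi\Lambda\log N+\frac1N\le Cs^2.\]
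For the second bound we split the integral at $|a_1|=N$. Since $\E[1/a_1]=1/N$, it follows that $|\E\ep|\le C\Lambda$ and $\operatorname{Var}\ep\le\E Y\le Cs^2$. Applying the two bounds to $(a_1-u)^{-1}-a_1^{-1}$ completes (i).

Bennett's inequality \cite[Theorem 2.9]{BLM} implies that a sum of independent centered real variables, each at most $\tau$ and with total variance at most $\varsigma^2$, exceeds $t$ with probability at most $(e\varsigma^2/\tau t)^{t/\tau}$. Apply it to the centered versions of $\pm\Re\ep$, $\pm\Im\ep$ and $Y$, with $\tau=2/T$, $t=\eta/6$ and $\varsigma^2=Cs^2$. If $s$ is below a small constant, then $|\E\ep|+\E Y\le\eta/2$, and the probability in (ii) is at most $5(Cs^2)^{\eta T/12}\le C's^\alpha$. For larger $s$, (ii) is trivial.

By \cite[Theorem 5.1]{KS}, if $\rho$ is continuous at $\xi$, then
\[\frac1{\sqrt{n\log n}}\sum_{j=1}^n\Big(\frac1{\xi-\xi_j}-m(\xi)\Big)\longrightarrow\sqrt{\pi\rho(\xi)}\,G\]
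in distribution. Hence $(\sum_ja_j^{-1}-1)/\sigma\to G$. The near terms have total $L^1$ norm $O(\Lambda)=o(\sigma)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Area}]
The winding numbers of $A_g\circ\Gamma$ and $A\circ\Gamma$ agree outside an $O(|\ep|+Y)$-neighborhood of the rectifiable curve $A(\Gamma)$. This gives the first claim.

Now let $\Gamma$ be balanced. Parametrize $\gamma$ by $[0,1]$ and define
\[H(x,t)=x\,A_g(\gamma(t))+(1-x)\,A_g(\iota\gamma(t)),\qquad(x,t)\in[0,1]^2.\]
For $t=0,1$ this is constant in $x$. So the boundary curve of $H$ is $A_g\circ\Gamma$, up to orientation. By \eqref{E:Exp},
\[\partial_xH=\ep\,\omega\circ\gamma+O(\delta),\qquad\partial_tH=(A\circ\gamma)'+O(|\ep|+\delta),\]
and hence
\[\Jac H=\Im\big(\overline{\ep\,\omega\circ\gamma}\;(A\circ\gamma)'\big)+O(\delta).\]
The image of $H$ contains $W_g$, so $|W_g|\le\iint|\Jac H|\le\Phi(\ep)+C\delta$.

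For the lower bound, let $\phi:\C\to[-1,1]$ be Lipschitz. The winding number is bounded by $1$ in modulus, so the degree formula gives
\[|W_g|\ge\Big|\int\phi\cdot\wind(A_g\circ\Gamma,\cdot)\Big|=\Big|\iint\phi(H)\Jac H\Big|\ge\Big|\int_\gamma\phi(A)\Im(\overline{\ep\omega}\,dA)\Big|-C_\phi\delta.\]
Since $A$ is injective on $\gamma$, for each direction $\ep/|\ep|$ we can choose $\phi$ so that $\phi\circ A$ approximates the sign of $\Im(\overline{\ep\omega}\,dA)$ in $L^1(\gamma)$. The last integral then exceeds $\Phi(\ep)-\kappa|\ep|$. The same $\phi$ works for nearby directions, so finitely many $\phi$ suffice.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Star}]
On the closed triangle with vertices $-2i,2,2i$, define, with principal square roots,
\[\Omega(a)=(2-a)\sqrt{a-2i}\,\sqrt{a+2i},\qquad h(a)=\Re\int_{2i}^a\Omega.\]
Away from the vertices,
\[\arg(a-2i)\in[-\tfrac\pi2,-\tfrac\pi4],\qquad\arg(a+2i)\in[\tfrac\pi4,\tfrac\pi2],\qquad|\arg(2-a)|\le\tfrac\pi4.\]
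So $|\arg\Omega|\le3\pi/8$, and $h$ is strictly increasing along horizontal lines. On the vertical side, $h(iy)=-\frac13(4-y^2)^{3/2}$, which is negative for $|y|<2$. Along the side from $2i$ to $2$ we have $\arg(\Omega\,da)\in(-\pi/2,-3\pi/8)$, so $h>0$ there except at $2i$. Since $h(\bar a)=h(a)$, also $h>0$ on the third side except at $-2i$.

Thus $\{h=0\}$ is an arc $\mathcal C$ from $-2i$ to $2i$, and it is a graph over the vertical side. Along its interior $\Omega\,da$ is imaginary and non-zero. By Cauchy's theorem,
\[\int_{\mathcal C}|\Omega\,da|=\Big|\int_{\mathcal C}\Omega\,da\Big|=\Big|\int_{-2}^2(2-iy)\sqrt{4-y^2}\,dy\Big|=4\pi.\]

Let $\Gamma_*=A^{-1}(\mathcal C)$. It consists of two arcs $\gamma$ and $\iota(\gamma)$ that meet only at $1\pm i$. They are $C^1$ up to their ends, because they are level arcs of the locally defined harmonic function $\Re\int\omega\,dA$, and such level sets are locally finite unions of analytic arcs. Since $\omega\circ\iota=-\omega$, we have $|\oint_{\Gamma_*}\omega\,dA|=8\pi$. The only pole of $\omega\,dA$ in $\C$ is $u=1$, so $\Gamma_*$ encloses this point.
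\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Lower}]
Write $\E'$ for expectation given $\cG$. Since $\PP(\cG)\to1$, we have $\E'\delta=O(\sigma^2)$, and $\ep/\sigma\to G$ also under the conditional law. Put $f_N=2\cdot1_{U_N}-1$, so that
\[n_g(a)=\frac12\sum_{u\in K,\ A_g(u)=a}f_N(u).\]
It suffices to consider a subsequence along which $J_N/\sigma$ has a finite limit $J$ and $f_N\to f$ weak-$*$ in $L^\infty$. Then $|f|\le1$, and $f=-1$ on $\{|u|>R_0\}$. We must show that $J\ge4\sqrt\pi$.

Let $\phi$ be real, smooth and compactly supported in $\{|a|<M\}$. A change of variables and \eqref{E:Exp} give
\begin{align}
\int\phi\,n_g&=\frac12\int_Kf_N\,\phi(A_g)|A_g'|^2\notag\\
&=\frac12\int_Kf_N\,\phi(A)|A'|^2+\Re\Big(\ep\int_Kf_N\,\partial_u\big(\phi(A)\,b\,\overline{A'}\big)\Big)+O(\|\phi\|_{C^2}\delta).\label{E:Test}
\end{align}
Take $\E'$ with $\phi$ fixed. As $J_N\to0$, we find $\int f\phi(A)|A'|^2=0$ for every such $\phi$. This means that
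\begin{equation}\label{E:Odd}
f\circ\iota=-f\quad\text{a.e. on }\{|A|<M\}.
\end{equation}

Next we let $\phi$ depend on $\ep$. By \eqref{E:omega} there is a smooth unimodular function $\nu$ on $\C\setminus\{2,\pm2i\}$ with $\nu\circ A=\bar\omega/\omega$. Let $0\le\chi\le1$ be smooth with compact support in $\{|a|<M\}\setminus\{2,\pm2i\}$. Let $\Theta:\C\to[-1,1]$ be smooth, compactly supported, odd and invariant under conjugation. Then $c=\E[G\,\Theta(G)]$ is real. By letting $\Theta(y)$ approximate the sign of $\Re y$, we can make $c$ as close to $\pi^{-1/2}$ as we wish. Put
\[\psi_y(a)=\chi(a)\,\Theta(y/\nu(a)),\qquad\phi=\psi_{\ep/\sigma}-\E'\psi_{\ep/\sigma}.\]
Rotation invariance gives $\E\psi_G=0$ and $\E[G\psi_G]=c\chi\nu$. The map $y\mapsto\psi_y\in C^2$ is continuous with compact support, and $\E'|\ep|=O(\sigma)$. Therefore
\[\E'\phi=0,\qquad|\phi|\le1+o(1),\qquad\|\phi\|_{C^2}\le C,\qquad\E'[\ep\phi]/\sigma\to c\chi\nu\ \text{ in }C^2.\]
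Insert this $\phi$ in \eqref{E:Test}, take $\E'$ and divide by $\sigma$. The first term on the right vanishes exactly, and in the limit
\[J\ge c\,\Re\int f\,\partial_u\big((\chi\nu)(A)\,b\,\overline{A'}\big)\,d^2u=c\,\Re\int f\cdot\frac i2\,d\big((\chi\nu)(A)\,b\,d\bar A\big).\]
The substitution $u\mapsto\iota(u)$ preserves $A$, replaces $b$ by $b\circ\iota$, and by \eqref{E:Odd} replaces $f$ by $-f$. Averaging the two expressions, we may replace $b$ by $\omega/2$. Now $\nu(A)\,\omega\,\overline{A'}=\overline{\omega A'}$ is antiholomorphic, so the derivative falls only on $\chi$. After conjugating the integrand we obtain
\begin{equation}\label{E:Cal}
J\ge\frac c2\,\Re\int f\omega\,(\bar\partial\chi)(A)\,|A'|^2\,d^2u=c\,\Re\int F\,\bar\partial\chi\,d^2a.
\end{equation}
Here $F$ is the bounded function on $\{|a|<M\}$ with $F\circ A=f\omega$. It is well defined because $f$ and $\omega$ are both odd under $\iota$.

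Choose $\chi$ to vanish for $|a|\ge M-1$ and to equal $1$ for $|a|\le M-2$, except in disks of radius $t$ about $2$ and $\pm2i$, where $|\nabla\chi|\le C/t$. These disks contribute $O(t)$ to \eqref{E:Cal}. For $|a|\ge M-2$, the solution of $A(u)=a$ with $|v|>1$ has $|u|>R_0$, so $f=-1$ there. On the annulus $M-2\le|a|<M$ we thus have
\[-F(a)=(2-a)\,a\sqrt{1+4/a^2}=-a^2+2a-2+\frac4a+O(a^{-2}).\]
By Stokes' theorem, the annulus contributes $\frac1{2i}\oint_{|a|=M-2}(-F)\,da=4\pi$ to the last integral in \eqref{E:Cal}. Letting $t\to0$ and then $c\to\pi^{-1/2}$ gives $J\ge4\sqrt\pi$.
\end{proof}

We can now finish. From \eqref{E:Master} and Lemmas \ref{L:Far} and \ref{L:Area},
\begin{equation}\label{E:Unif}
\PP(\cN(D)\ne1)\le\begin{cases}C(\Lambda+s^\alpha)&\text{for every contour,}\\ C(\Lambda s+s^\alpha)&\text{for a balanced contour.}\end{cases}
\end{equation}
The circle $\partial D_1$ is balanced, with $A(\gamma)=[-2i,2i]$. So \eqref{E:Unif} with $\alpha=4$ proves the last sentence of Theorem \ref{T:Main}.

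Now let $\rho$ be continuous and positive at $\xi$. Then \eqref{E:Master} reads
\[\PP(\cN(D)\ne1)=(1+o(1))\,\lambda\,\E\big[1_\cG|W_g|\big]+O(N^{-2}\log^2N).\]
For $r\ne1$, the curve $A(1+re^{i\theta})=(r-r^{-1})\cos\theta+i(r+r^{-1})\sin\theta$ is an ellipse of area $\pi|r^2-r^{-2}|$. This proves (a).

For a balanced contour, $\ep/\sigma$ is bounded in $L^2$ and converges in law to $G$, while $\E\delta=o(\sigma)$. Lemma \ref{L:Area} therefore gives
\[\sigma^{-1}\E\big[1_\cG|W_g|\big]\longrightarrow\E\Phi(G)=L(\Gamma)/\sqrt\pi,\]
and hence
\[\PP(\cN(D)\ne1)\sim L(\Gamma)\,\lambda^{3/2}\sqrt{\log N}.\]
Since $L(\partial D_1)=\int_{-2}^2\sqrt{16-y^4}\,dy=L_\circ$, we obtain (b). Lemma \ref{L:Star} gives (c).

For (d), on $\cG\cap\{|a_1|\le M\}$ we have $\cN(U_N)-1=n_g(a_1)\in\{0,\pm1\}$. The corresponding events for the $N-1$ indices are disjoint. By Lemma \ref{L:Lower},
\[\PP(\cN(U_N)\ne1)\ge(1-o(1))\,\lambda J_N\ge(4\pi-o(1))\,\lambda^{3/2}\sqrt{\log N}.\]
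Theorem \ref{T:Main} follows.

To justify Remark \ref{R:Geo}, note that the averaged equation is $1/u=(N-1)\E[(a_1-u)^{-1}]$. By Lemma \ref{L:Far}(i), a bounded solution is $1+O(\log N/N)$. A geodesic circle about it, with radius a constant times $N^{-1}$, is thus the image of some $\partial D_r$ under an affine map $u\mapsto u+O(\log N/N)$. Composing $A_g$ with this map adds $O(\log N/N)=o(\sigma)$ to the errors in \eqref{E:Exp}, which affects neither (a) nor (b).

\section{Proof of Theorem \ref{T:All}}
Condition on $\xi_N=\xi\notin S_\mu$. We claim that for each $\alpha\ge4$,
\begin{equation}\label{E:Match}
\PP(\xi_N\text{ is unmatched}\mid\xi_N=\xi)\le C(\Lambda s+s^\alpha).
\end{equation}
This is trivial if $s>1$. Otherwise, by \eqref{E:Unif}, we need only consider the event that a critical point $u\in D_1$ also lies in some $D(\xi_i)$ with $i<N$ and $|m(\xi_i)|\ge|m(\xi)|$. On this event $|u-a_i|\le2$ and $|a_i|\le4$. As in Step 2, at the cost of a factor $N-1$ and an error $O(\Lambda^2+s^\alpha)$, we may assume that $i=1$ and that $\cG$ holds.

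Write $a=a_1$. By Lemma \ref{L:Far}(i), the ratio $\tau=m(\xi_1)/m(\xi)=N\int(x-a)^{-1}q(x)\,d^2x$ is $1+O(s^2)$. Membership in $D(\xi_1)$ means $|\tau(u-a)-1|<1$, so $|u-a-1|\le1+Cs^2$. On the other hand, $a=A_g(u)$ gives
\[u-a-1=\frac{1-u(g-1)}{(u-1)+u(g-1)}.\]
Hence $1-C(\|g-1\|+s^2)\le|u-1|<1$. By \eqref{E:Exp}, $a$ lies within $C(\|g-1\|+s^2)$ of the segment $A(\partial D_1)$. On $\cG$ this neighborhood has expected area $O(s)$. Since $Nq\le\Lambda$, \eqref{E:Match} follows.

A union bound with $\alpha=4$ now proves the first assertion. For the others, put $t_0=\sqrt{B\log N/N}$, so that $s=t_0/|m(\xi)|$ and $\Lambda s=s^3/\log N$. The additional hypothesis gives $\int_{|m|\ge t}|m|^{-n}d\mu\le C_nt^{2-n}$ for $n>2$. By \eqref{E:Match}, the expected number of unmatched zeros with $|m(\xi_j)|\ge t$ is at most
\[C\big(t_0/t+(t_0/t)^{\alpha-2}\log N\big).\]
Taking $t=t_0$ and adding $N\mu(|m|<t_0)=O(\log N)$ bounds the total expected number. For $t=N^{-1/2}(\log N)^{1/2+\kappa}$ and $\alpha>2+1/\kappa$, the displayed bound tends to zero. This completes the proof.

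\section{Proof of Theorem \ref{T:Exist}}
\begin{Lem}\label{L:Grace}
Let $k=k(D)$. There is $\eta_0>0$ such that $P'-gP$ has a zero in $D$ whenever $P$ is a non-zero polynomial of degree at most $k$ with $P(0)=0$, and $g$ is holomorphic on $D$ with $|g-1|\le\eta_0$.
\end{Lem}
\begin{proof}
First let $g\equiv1$. Take $P$ monic of degree $n\le k$, and write $P-P'=\prod_{i=1}^n(u-c_i)$. Then
\[0=P(0)=\int_0^\infty e^{-t}\prod_{i=1}^n(t-c_i)\,dt.\]
If no $c_i$ were in $D$, the Grace-Walsh-Szeg\H o theorem would give $c\notin D$ with
\[0=\int_0^\infty e^{-t}(t-c)^n\,dt=n!\,e_n(c),\]
contrary to the definition of $k$.

If no $\eta_0$ worked, there would be counterexamples $(P_l,g_l)$ with $g_l\to1$ uniformly and with coefficient vectors of norm one. A subsequence of $P_l$ converges to an admissible $P$, and $P'-P\not\equiv0$. Hurwitz's theorem then contradicts the case $g\equiv1$.
\end{proof}

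For $a\in\C^k$ put $P_a=u\prod_{i=1}^k(u-a_i)$. Let $Z$ be the set of $a$ for which $P_a'-P_a$ has no zero in $D$. This set is bounded. Indeed, along an unbounded sequence the normalized polynomials $P_a$ have a non-zero limit point of degree at most $k$, to which Lemma \ref{L:Grace} and Hurwitz's theorem apply.

Choose $R$ with $\overline D\subseteq\{|u|<R\}$. Take $\eta=\eta_0/2R$ and $\alpha=2k+1$ in Lemma \ref{L:Far}(ii), and take $T$ so large that also $Z\subseteq\{\max|a_i|<T\}$. By \eqref{E:Crit}, \eqref{E:g} and Lemma \ref{L:Grace}, outside an event of probability $O(s^{2k+1})=o(N^{-k})$, we can have $\cN(D)=0$ only if at least $k$ zeros are near. That has probability $O(N^{-k})$, which is the first assertion.

More than $k$ zeros are near with probability $O(N^{-k-1})$. Hence
\[\PP(\cN(D)=0)=\binom{N-1}k\int_{\max|a_i|\le T}\pi_N(a)\prod_{i=1}^kq(a_i)\,d^2a_i+o(N^{-k}).\]
Here $\pi_N(a)$ is the probability that the remaining zeros are far and that, for their field $g$, the function $P_a'-gP_a$ has no zero in $D$.

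For almost every $a$, the polynomial $P_a'-P_a$ has no zero on $\partial D$. To see this, write $P_a=(u-a_1)Q$, where we may assume that $Q$ has simple zeros. Such a zero forces $a_1$ onto the image of $\partial D$ under $u+Q/(Q'-Q)$, which is a null set. Since $\|g-1\|\to0$ in probability, Rouch\'e's theorem gives $\pi_N\to1_Z$ almost everywhere. Dominated convergence yields the asymptotics, with $c_D=|Z|/k!$.

Finally, suppose that $e_{k+1}(c)=0$ with $c\notin\overline D$. Let $P$ be the monic polynomial with $P-P'=(u-c)^{k+1}$. Then $P(0)=(k+1)!\,e_{k+1}(c)=0$, so $P=P_a$ for some $a$. A whole neighborhood of this $a$ lies in $Z$, and so $c_D>0$.

\section{Proof of Theorem \ref{T:Gas}}
Constants in this section are uniform for $\xi$ in a compact subset of $\C\setminus S_\mu$.

\begin{Lem}\label{L:Corr}
With $y_0=\xi$, the correlation functions of $\xi_1,\dots,\xi_{N-1}$ satisfy
\[\varrho_n(y_1,\dots,y_n)\le(CN)^n\prod_{0\le i<j\le n}\min\big(1,\sqrt N|y_i-y_j|\big)^\beta,\]
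where $C$ is independent of $n$ and $N$.
\end{Lem}
\begin{proof}
Multiply lengths by $\sqrt N$, so that the one-particle weight is $e^\psi$ with $\Delta\psi\ge-C$. Condition on particles at $y_0,\dots,y_l$, and let $\varrho$ be the intensity of the remaining, moving particles. By successive conditioning, it suffices to show that $\varrho\le C\,\Pi$, where $\Pi(z)=\prod_{i\le l}\min(1,|z-y_i|)^\beta$.

The average of $\log|\cdot-y|$ over the disk of radius $2$ about $z$ is at least $\log|z-y|$. If $t=|z-y|\le1$, the excess is $\log(2/t)-\frac12+\frac{t^2}8\ge\log(1/t)+\frac16$. Let $w(z)$ be the total weight as a function of one moving particle, and let $X_z$ count the other moving particles within distance $1$ of $z$. Averaging $\log w$ and using Jensen's inequality, we get
\begin{equation}\label{E:Sub}
w(z)\,e^{\beta X_z/6}\le C\,\Pi(z)\int_{|z'-z|<2}w(z')\,d^2z'.
\end{equation}

Let $X$ count the moving particles in a disk of radius $1/2$, and let $\Sigma\le N$ be the supremum of $\E X$ over all such disks. Integrating \eqref{E:Sub} over the other particles gives $\varrho\le C\Sigma\,\Pi$. Integrating it also over $z$ in the disk gives $\E[Xe^{\beta(X-1)/6}]\le C\Sigma$. By convexity, $\Sigma e^{\beta(\Sigma-1)/6}\le C\Sigma$. Hence $\Sigma\le C$.
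\end{proof}

By Lemma \ref{L:Corr}, at least $n$ zeros are near with probability $O(N^{-n-\beta n(n+1)/4})$. When $|\ep|+Y$ is small, $\cN(D_r)\ne1$ requires a near zero by Rouch\'e's theorem, and $\cN(D)=0$ requires $k$ of them by Lemma \ref{L:Grace}. It therefore remains to show that, for any $\eta,\alpha>0$ and all large $T$,
\begin{equation}\label{E:GasFar}
\PP(|\ep|+Y>6\eta)=O(N^{-\alpha}).
\end{equation}

Fix a small $\ell>0$, and let $X'$ be the sum of $|a_j|^{-1}$ over $T<|a_j|\le\ell N$. The correlation functions of the $a_j$ are at most $(C/N)^n$. Expanding $\prod(1+(e^{t/|a_j|}-1))$ with $t=\frac T2\log N$ gives
\[\E e^{tX'}\le\exp\Big(\frac CN\int_{T<|a|\le\ell N}(e^{t/|a|}-1)\,d^2a\Big)\le\exp\big(o(1)+4\pi C\ell t\big).\]
Here we bounded the integrand by $\sqrt N$ for $|a|\le t$ and by $2t/|a|$ otherwise. If $4\pi C\ell\le\eta/2$, then Markov's inequality gives $\PP(X'>\eta)=O(N^{-\eta T/4})$.

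Let $\varphi(z)$ be $1/(m(\xi)(\xi-z))$ times a smooth cutoff, with values in $[0,1]$, that vanishes for $|m(\xi)(\xi-z)|\le\ell/2$ and equals $1$ for $|m(\xi)(\xi-z)|\ge\ell$. For $\ell$ small and then $N$ large,
\[\Big|\int\varphi\,d\mu-1\Big|\le\eta,\qquad\Big|\ep+1-\frac1N\sum_j\varphi(\xi_j)\Big|\le X',\qquad Y\le X'+\frac1{\ell^2N}.\]
So \eqref{E:GasFar} follows once we bound the probability of
\[\mathcal E=\Big\{\Big|\frac1N\sum_j\varphi(\xi_j)-\int\varphi\,d\mu\Big|>\eta\Big\}.\]

By \cite[Theorem 1.1]{CGZ}, $I$ has compact level sets, and the integral of $w_N$ over configurations whose empirical measure lies in a fixed closed set $\mathcal A$ is at most $\exp(-\frac\beta2N^2(\inf_{\mathcal A}I-o(1)))$. On $\C\times\mathcal E$ and for large $N$, the empirical measure stays a fixed positive distance from $\mu$ in the bounded Lipschitz metric. Applying \eqref{E:Sub} to the particle $z_0$, we therefore get, for some $c>0$ and all large $N$,
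\[\int_{\mathcal E}w_N(\xi,\cdot)\le CN\int_{\C\times\mathcal E}w_N\le e^{-\frac\beta2N^2(I(\mu)+c)}.\]
Since $\mu$ has compact support and a bounded density, Jensen's inequality with respect to $\mu^{\otimes(N-1)}$ gives
\[\int w_N(\xi,\cdot)\ge e^{-\frac\beta2N^2I(\mu)-CN}.\]
Hence $\PP(\mathcal E)\le e^{-c'N^2}$ for large $N$. This proves \eqref{E:GasFar} and Theorem \ref{T:Gas}.

\begin{thebibliography}{99}
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CGZ} D. Chafa\"i, N. Gozlan and P.-A. Zitt, \emph{First-order global asymptotics for confined particles with singular pair repulsion}, Ann. Appl. Probab. 24 (2014), 2371--2413.
\bibitem{DH} M. Dennis and J. Hannay, \emph{Saddle points in the chaotic analytic function and Ginibre characteristic polynomial}, J. Phys. A 36 (2003).
\bibitem{F} R. Feng, \emph{Nearest zero--critical point distances for Gaussian SU(2) polynomials}, arXiv:2606.09712.
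\bibitem{H1} B. Hanin, \emph{Correlations and pairing between zeros and critical points of Gaussian random polynomials}, Int. Math. Res. Not. (2015).
\bibitem{H2} B. Hanin, \emph{Pairing of zeros and critical points for random meromorphic functions on Riemann surfaces}, Math. Res. Lett. 22 (2015).
\bibitem{H} B. Hanin, \emph{Pairing of zeros and critical points for random polynomials}, Ann. Inst. H. Poincar\'e Probab. Statist. 53 (2017), 1498--1511. Numbering as in arXiv:1601.06417.
\bibitem{HM} H. Hedenmalm and N. Makarov, \emph{Coulomb gas ensembles and Laplacian growth}, Proc. London Math. Soc. 106 (2013).
\bibitem{Kab} Z. Kabluchko, \emph{Critical points of random polynomials with independent identically distributed roots}, Proc. Amer. Math. Soc. 143 (2015), 695--702.
\bibitem{KS} Z. Kabluchko and H. Seidel, \emph{Distances between zeroes and critical points for random polynomials with i.i.d.\ zeroes}, Electron. J. Probab. 24 (2019), no. 34.
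\bibitem{OW1} S. O'Rourke and N. Williams, \emph{Pairing between zeros and critical points of random polynomials with independent roots}, Trans. Amer. Math. Soc. 371 (2019), 2343--2381.
\bibitem{OW2} S. O'Rourke and N. Williams, \emph{On the local pairing behavior of critical points and roots of random polynomials}, Electron. J. Probab. 25 (2020), no. 100.
\bibitem{OW3} S. O'Rourke and N. Williams, \emph{An asymptotic refinement of the Gauss-Lucas theorem for random polynomials with i.i.d.\ roots}, arXiv:2409.09538.
\bibitem{PR} R. Pemantle and I. Rivin, \emph{The distribution of zeros of the derivative of a random polynomial}, in Advances in Combinatorics, Springer, 2013.
\bibitem{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.
\bibitem{T} E. Thoma, \emph{Overcrowding and separation estimates for the Coulomb gas}, arXiv:2210.05902.
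\end{thebibliography}
\end{document}
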